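\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp Bounds on the Absolute Neutrino Mass Scale from Quark and Lepton Mass Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly which neutrino masses the tree-level type-I seesaw can produce from given Dirac masses, with no assumption on the right-handed mixing and no expansion in the heavy scale. First, we prove that for three generations a determinant relation and twelve simple inequalities are necessary and sufficient. We also solve the problem for prescribed CP parities, for any number of generations, and for additional singlets. Second, we convert quark and lepton mass patterns into windows for the lightest mass $m_1$ in which every value is attained. For normal ordering, Dirac masses proportional to the charged lepton masses give $2.8\cdot10^{-8}\,\mathrm{eV}\le m_1\le1.8\cdot10^{-3}\,\mathrm{eV}$ if the heavy masses are universal. If the heavy masses follow the Dirac masses and have equal CP parities, each of the three charged fermion patterns requires $m_1<10^{-5}\,\mathrm{eV}$. Without the parity condition, these patterns give no upper bound.
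\end{abstract}

\maketitle

Oscillation experiments now measure both neutrino mass splittings at the percent level. We label the light masses by size, $m_1\le m_2\le m_3$, and write $\Delta m^2_{ij}=m_i^2-m_j^2$. A global fit including JUNO~\cite{Capozzi} gives
\begin{equation}
\frac{(\Delta m^2_{21},\,\Delta m^2_{31})}{10^{-3}\,\mathrm{eV}^2}=
\begin{cases}
(0.07465,\ 2.509)&\text{(NO)},\\
(2.444,\ 2.518)&\text{(IO)},
\end{cases}
\label{data}
\end{equation}
for normal and inverted ordering, and prefers the former at $3.9\sigma$. The value of $m_1$ remains unknown. Tritium decay limits it to $0.45\,\mathrm{eV}$~\cite{KATRIN}, and cosmology gives stronger but model-dependent limits~\cite{DESI}. In this paper, we find all values of $m_1$ that are compatible with a given pattern of Dirac and heavy Majorana masses.

Lindner and Winter~\cite{LW} proposed to infer $m_1$ from the regularities of the charged fermion masses, and estimated $m_1\simeq10^{-7}-10^{-3}\,\mathrm{eV}$. Their explicit schemes assume that the right-handed mixing matrix $V_R$ leaves the eigenvalues essentially unchanged. They give $\Delta m^2_{21}\le1.2\cdot10^{-5}\,\mathrm{eV}^2$, which Eq.~(\ref{data}) excludes, so this assumption has to be dropped if the patterns are to be kept. The closest later work is that of Casas, Ibarra, and Jim\'enez-Alburquerque~\cite{CIJ}, who let $V_R$ vary at leading order in the seesaw expansion. They treated two generations analytically. For three, they obtained necessary conditions and numerical surveys, which typically favor a very small $m_1$. One-sided bounds from matrix theory were derived in Refs.~\cite{Besnard,Flieger}, and recently for Dirac neutrinos in Ref.~\cite{Mts}. Other constraints on $m_1$ use additional input, such as small left-handed mixing and leptogenesis~\cite{DiBari}. To our knowledge, a necessary and sufficient condition for three or more generations has not been given.

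With $n$ active neutrinos and $N\ge n$ singlets, the mass matrix of the type-I seesaw~\cite{seesaw} is
\begin{equation}
\mathcal M=\begin{pmatrix}0&m_D\\ m_D^T&M_R\end{pmatrix},\qquad M_R=M_R^T .
\label{matrix}
\end{equation}
We assume that no state is massless. The physical masses are the singular values $\mu_1\le\dots\le\mu_{n+N}$ of $\mathcal M$, and the Dirac masses are the singular values $D_1\le\dots\le D_n$ of $m_D$. We say that $(\mu,D)$ \emph{occurs} if some matrix~(\ref{matrix}) has these masses. A unitary rotation of the active fields changes neither $\mu$ nor $D$. It can be used to fit the leptonic mixing angles and phases, which therefore impose no further condition~\cite{CIJ}. If $\mathcal M$ is real in some basis of active and singlet fields, the signs of its eigenvalues are the relative CP parities. For $N=n$, the vanishing block forces $n$ signs of each kind.

Our answer is expressed through Horn's problem. Let $a,b,c$ be increasingly ordered lists of $n$ positive numbers. We call $(a,b;c)$ a \emph{Horn triple} if there are real symmetric matrices $A$ and $B$ such that $A$, $B$, and $A+B$ have the eigenvalues $\ln a_i$, $\ln b_i$, and $\ln c_i$. These triples are described by a known finite list of inequalities for every $n$~\cite{Horn,Fulton}. For $n=3$, the necessary and sufficient conditions are $\prod_i a_ib_i=\prod_kc_k$ and
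\begin{equation}
\begin{aligned}
a_ib_j&\le c_k\quad\text{for}\quad i+j=k+1,\\
a_ib_j&\ge c_k\quad\text{for}\quad i+j=k+3 .
\end{aligned}
\label{horn}
\end{equation}
We will prove the following three statements.

\renewcommand{\labelenumi}{(\arabic{enumi})}
\begin{enumerate}
\item
For $N=n$, the pair $(\mu,D)$ occurs if and only if $(a,b;D^2)$ is a Horn triple, where $a=(\mu_1,\mu_3,\dots)$ and $b=(\mu_2,\mu_4,\dots)$. For three generations, write $\mu=(m_1,m_2,m_3,M_1,M_2,M_3)$. The conditions are then the determinant relation
\begin{equation}
m_1m_2m_3\,M_1M_2M_3=D_1^2D_2^2D_3^2,
\label{det}
\end{equation}
the eight inequalities
\begin{equation}
\begin{gathered}
D_1^2\le m_1M_3,\ m_2M_2,\ m_3M_1\le D_3^2,\\
m_1M_1\le D_2^2\le m_3M_3,
\end{gathered}
\label{eight}
\end{equation}
and the four inequalities
\begin{equation}
\begin{gathered}
m_1m_2\le D_1^2,\qquad D_3^2\le M_2M_3,\\
m_2m_3\le D_2^2\le M_1M_2 .
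\end{gathered}
\label{four}
\end{equation}
\item
For $N=n$, a real matrix~(\ref{matrix}) with eigenvalues $+a_i$ and $-b_i$ and Dirac masses $D_k$ exists if and only if $(a,b;D^2)$ is a Horn triple. Thus, every spectrum allowed by (1) is already produced by a real matrix with alternating CP parities.
\item
For $N>n$, the pair $(\mu,D)$ occurs if and only if there are $2n$ ordered numbers $\mu'_i$ with
\begin{equation}
\mu_i\le\mu'_i\le\mu_{i+N-n}
\label{interlace}
\end{equation}
such that $(\mu',D)$ satisfies the condition in (1).
\end{enumerate}

These statements hold from the Dirac limit to the seesaw limit. Equation~(\ref{four}) is automatic if $m_3\le D_1$ and $D_3\le M_1$. In that regime, Eqs.~(\ref{det}) and~(\ref{eight}) are the complete answer, and they receive no corrections in powers of $D/M$.

Some special cases follow from known results. At leading order, Eq.~(\ref{det}) is standard, and the necessity of Eq.~(\ref{eight}) follows from Weyl-type inequalities for the product $m_DM_R^{-1}m_D^T$. Also at leading order, the case of (2) with equal heavy parities follows from the Casas--Ibarra parametrization~\cite{CI} and the theorem on singular values of matrix products~\cite{Klyachko,AMW}. That theorem does not directly apply to Eq.~(\ref{matrix}). We borrow from Ref.~\cite{AMW} the idea of deforming a multiplicative problem into an additive one. The new step is an elementary proof that this deformation preserves solvability for seesaw matrices.

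We begin by restating the problem. Write $\mathcal M=U^T\eta\,\mathrm{diag}(\mu)\,U$. In the complex case, $U$ is unitary and $\eta=1$. In the real case, $U$ is orthogonal and $\eta$ is the diagonal matrix of signs; all matrices below are then real as well. Let $r=n+N$, and let $V$ be the $r\times n$ matrix formed by the first $n$ columns of $U$. The active blocks of $\mathcal M$ and $\mathcal M^\dagger\mathcal M$ are
\[
V^T\eta\,\mathrm{diag}(\mu)V=0,\qquad V^\dagger\mathrm{diag}(\mu^2)V=m_D^*m_D^T,
\]
and a rotation of the active fields turns the latter into $\mathrm{diag}(D^2)$. Conversely, any $V$ with orthonormal columns and these two properties can be completed to a matrix $U$, which gives a matrix~(\ref{matrix}) with the required masses.

Now set $\gamma=\mathrm{diag}(\ln\mu_i)$ and $d=\mathrm{diag}(\ln D_k)$ in any fixed unit. For $0\le t\le1$, define
\[
\Gamma=e^{t\gamma},\quad\Lambda=e^{td},\quad
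G=\frac{\Gamma^2-1}{2t},\quad g=\frac{\Lambda^2-1}{2t}.
\]
These matrices are analytic in $t$, with $G=\gamma$ and $g=d$ at $t=0$. Consider the system
\begin{equation}
V^\dagger V=1,\qquad V^T\eta\Gamma V=0,\qquad V^\dagger GV=g .
\label{system}
\end{equation}
At $t=1$, it is solvable precisely when the given masses (and signs) occur. \emph{We claim that if Eq.~(\ref{system}) is solvable for one $t\in[0,1]$, then it is solvable for all of them.}

Two properties of a solution will be needed. First, let $v_k$ be the columns of $V$, and define the antilinear map $\tau v=\eta\Gamma v^*$. It commutes with $G$ and satisfies $\tau^2=\Gamma^2=1+2tG$. Equation~(\ref{system}) implies $V^\dagger\Gamma^2V=\Lambda^2$. Hence the $2n$ vectors $v_k$ and $\tau v_k$ are mutually orthogonal, with $|\tau v_k|=\Lambda_k$, and in particular $r\ge2n$. Second, if $r=2n$, then
\begin{equation}
\tr\gamma=2\tr d .
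\label{trace}
\end{equation}
Indeed, $\tilde U=(V,\ \eta\Gamma V^*\Lambda^{-1})$ is then unitary. The matrix $\tilde U^T\eta\Gamma\tilde U$ has a vanishing upper left block and off-diagonal blocks $\Lambda$. Thus $\det\Gamma=\det\Lambda^2$, which gives Eq.~(\ref{trace}) for $t>0$. For $t=0$, it follows because both diagonal blocks of $\tilde U^\dagger\gamma\tilde U$ equal $d$.

We prove the claim by induction on $r$, for all $n$, $\gamma$, $d$, and $\eta$. The case $n=0$ is trivial, and it is the only solvable one for $r=1$. The set of $t$ for which a solution exists is closed, since the matrices with $V^\dagger V=1$ form a compact set. It remains to show that it is open, so let $V$ be a solution at $t_0$. We may replace $V$ by $VW$, where $W$ is any unitary matrix commuting with $d$.

Call the solution \emph{split} if, after such a replacement, every column lies in $E$ or in $E^\perp$, where $E$ is a nonzero proper subspace spanned by real common eigenvectors of $\gamma$ and $\eta$. A real orthogonal change of basis that commutes with $\gamma$ and $\eta$ then makes $V$ a direct sum of solutions of two smaller systems. By induction, both are solvable for every $t$, and the direct sum of their solutions solves Eq.~(\ref{system}).

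Suppose next that $V$ is not split. The left-hand sides of Eq.~(\ref{system}) define a smooth map from $V$ to a Hermitian, a symmetric, and a Hermitian matrix. If its derivative is onto, the implicit function theorem gives solutions for all $t$ near $t_0$. Otherwise, there are Hermitian matrices $P,Q$ and a symmetric matrix $Z$, not all zero, for which
\[
\mathrm{Re}\tr\left[P\,V^\dagger V+Z^*\,V^T\eta\Gamma V+Q\,V^\dagger GV\right]
\]
is stationary at $V$. This means that
\begin{equation}
VP+GVQ+\eta\Gamma V^*Z=0 .
\label{stationary}
\end{equation}
Multiplying from the left by $V^\dagger$ and by $V^T\eta\Gamma$ gives
\begin{equation}
P=-gQ,\qquad Z=-\Lambda^{-2}YQ,
\label{multipliers}
\end{equation}
where $Y=V^T\eta\Gamma GV$ is symmetric. In particular, $Q\ne0$. Since $P$ is Hermitian, $Q$ commutes with $g$ and hence with $d$. We may therefore choose $W$ such that $Q=\mathrm{diag}(q_k)$. With $\xi_k=q_k\Lambda_k^2$, we have
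\[
Z_{lk}=-\frac{Y_{lk}\,\xi_k}{\Lambda_l^2\Lambda_k^2},
\]
and the symmetry of $Z$ forces $Z_{lk}=0$ unless $\xi_l=\xi_k$.

Let $\xi$ be a nonzero value among the $\xi_k$, and let $K=\{k:\xi_k=\xi\}$. For $k\in K$, the $k$th column of Eq.~(\ref{stationary}) reads
\begin{equation}
q_k\,(G-g_k)\,v_k=-\sum_{l\in K}Z_{lk}\,\tau v_l .
\end{equation}
Thus the space $E$ spanned by $v_k$ and $\tau v_k$ with $k\in K$ contains $Gv_k$. It then contains $\tau^2v_k=(1+2t_0G)v_k$, so it is invariant under $\tau$. It also contains $G\tau v_k=\tau Gv_k$, so it is invariant under $G$. Because $G$ is a strictly increasing function of $\gamma$, the space $E$ is invariant under $\gamma$ and $\Gamma^{-1}$, and therefore under $v\mapsto\eta v^*$. In both the complex and the real case, it follows that $E$ is spanned by real common eigenvectors of $\gamma$ and $\eta$. The columns with $k\notin K$ are orthogonal to $E$. Since $V$ is not split, $E$ must be the whole space. Its dimension is $2|K|\le2n\le r$, and we conclude that
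\begin{equation}
r=2n,\qquad Q=\xi\Lambda^{-2},\qquad\xi\ne0 .
\label{onlycase}
\end{equation}

To handle this remaining case, we add a real unknown $s$ by replacing $d$ with $d+s\cdot1$. At $s=0$, we have $\partial g/\partial s=\Lambda^2$. If the derivative of the enlarged system were not onto, the multipliers would obey both Eq.~(\ref{stationary}) and $\tr(Q\Lambda^2)=0$. This contradicts Eq.~(\ref{onlycase}), which gives $\tr(Q\Lambda^2)=n\xi$. The enlarged system therefore has a solution $(V,s)$ for every $t$ near $t_0$. Applying Eq.~(\ref{trace}) to this solution and to the original one gives $s=0$. This proves the claim.

It remains to solve Eq.~(\ref{system}) at $t=0$. In the real case with $N=n$, divide the rows of $V$ into two square blocks $V_\pm$ according to the sign of $\eta$. The first two equations say that $O_\pm=\sqrt2\,V_\pm$ are orthogonal matrices. The third becomes
\begin{equation}
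O_+^T\,\mathrm{diag}(\ln a)\,O_++O_-^T\,\mathrm{diag}(\ln b)\,O_-=2d ,
\end{equation}
which is the definition of a Horn triple. This proves statement~(2).

For three generations, statement~(1) can now be checked directly. Equations~(\ref{eight}) and~(\ref{four}) are Eq.~(\ref{horn}) with $a=(m_1,m_3,M_2)$ and $b=(m_2,M_1,M_3)$, so sufficiency follows from~(2). For necessity, take a complex solution at $t=0$. The Hermitian matrix $\tilde U^\dagger\gamma\tilde U$ has eigenvalues $\gamma_i$, and both of its diagonal blocks equal $d$. Keep the first $k$ rows and columns of each block. By Cauchy interlacing, the $i$th smallest eigenvalue of the resulting $2k\times2k$ matrix is at least $\gamma_i$. It is at most $d_k+z_i$, where $z_1\le\dots\le z_{2k}$ are the eigenvalues of the off-diagonal part. These come in opposite pairs, so
\begin{equation}
\gamma_i+\gamma_{2k+1-i}\le2d_k,\qquad1\le i\le k\le3 .
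\end{equation}
These are the six lower bounds on the $D_k^2$. Applying the same argument to $-\gamma$ and $-d$ gives the six upper bounds, and Eq.~(\ref{trace}) gives Eq.~(\ref{det}).

For general $n$ and $N$, write $V=(O_1+iO_2)/\sqrt2$ with real $O_1,O_2$. At $t=0$, the first two equations in~(\ref{system}) say that $O=(O_1,O_2)$ has $2n$ orthonormal columns. In terms of the $n\times n$ blocks of $S=O^T\gamma O$, the third is
\begin{equation}
S_{11}+S_{22}+i(S_{12}-S_{21})=2d .
\label{additive}
\end{equation}
Only the eigenvalues of the left-hand side matter, since $V$ can be rotated from the right. Counted twice, they are the eigenvalues of $S+J^{-1}SJ$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Chenciner and Jim\'enez-P\'erez~\cite{CJ}, building on Ref.~\cite{FFLP}, proved the following. As $S$ ranges over the real symmetric matrices with ordered eigenvalues $\sigma_1,\dots,\sigma_{2n}$, these spectra are exactly those of $A+B$, where $A$ and $B$ are real symmetric with eigenvalues $(\sigma_1,\sigma_3,\dots)$ and $(\sigma_2,\sigma_4,\dots)$. For $N=n$, we have $\sigma_i=\gamma_i$, which proves~(1). For $N>n$, the possible spectra of $S$ are exactly those with $\gamma_i\le\sigma_i\le\gamma_{i+N-n}$, by the interlacing theorem and its converse for real symmetric matrices~\cite{FanPall}. Setting $\mu_i'=e^{\sigma_i}$ proves~(3).

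We now apply these results to the absolute mass scale, for $n=N=3$ and in the seesaw regime. A mass pattern fixes only ratios, so for each triple of masses we define
\begin{equation}
\hat X_k=\frac{X_k^3}{X_1X_2X_3}.
\end{equation}
By Eq.~(\ref{det}), the inequalities~(\ref{horn}) with $a=m$, $b=M$, $c=D^2$, and likewise~(\ref{eight}), are equivalent to the same inequalities with hats. Conversely, given the light masses and two patterns obeying the hatted inequalities, the normalizations can be chosen to satisfy Eq.~(\ref{det}). The rescaling $D\to\lambda D$, $M\to\lambda^2M$ with large $\lambda$ then reaches the seesaw regime. The hatted inequalities are therefore necessary and sufficient.

At fixed splittings, $\hat m_1=m_1^2/(m_2m_3)$ increases from $0$ to $1$ as $m_1$ grows, and $\hat m_3=m_3^2/(m_1m_2)$ decreases from infinity to $1$. The remaining ratio obeys $\hat m_2\ge m_2/m_3>0.17$. A condition $\hat m_2\le C$ with $C>1$ is a quadratic inequality in $m_1^2$ with one positive root, and so is a lower bound on $m_1$. Since all $\hat m_k$ tend to $1$ for large $m_1$, a pair of patterns bounds $m_1$ from above whenever the chain
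\begin{equation}
\hat D_1^2\le\hat M_1\le\hat D_2^2\le\hat M_3\le\hat D_3^2
\label{chain}
\end{equation}
is violated. If the chain holds strictly, Eq.~(\ref{eight}) gives no upper bound.

For the Dirac pattern we take the charged leptons ($\ell$), the down-type quarks ($d$), or the up-type quarks ($u$). Their running masses at $10^{12}\,\mathrm{GeV}$~\cite{HZ} are, in MeV, $(0.48388,\,101.936,\,1731.94)$, $(1.24,\,24.76,\,1194)$, and $(0.56,\,283,\,85070)$. This gives
\begin{equation}
\hat D=
\begin{cases}
(1.326\cdot10^{-6},\ 12.40,\ 6.081\cdot10^4)&(\ell),\\
(5.20\cdot10^{-5},\ 0.414,\ 4.64\cdot10^4)&(d),\\
(1.30\cdot10^{-8},\ 1.68,\ 4.57\cdot10^7)&(u).
\end{cases}
\label{patterns}
\end{equation}
We distinguish three schemes for the heavy masses. The resulting windows are collected in Table~\ref{windows}.

\begin{table*}
\caption{\label{windows}The allowed values of $m_1$ in eV, obtained by inserting Eqs.~(\ref{data}) and~(\ref{patterns}) into Eqs.~(\ref{A})--(\ref{C}). The endpoints are rounded to two digits. Every value in a window is produced by some seesaw matrix of the scheme, and no value outside it is. The quark mass errors move the $d$ and $u$ entries by up to about a factor of two.}
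\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & Dirac pattern & Normal ordering & Inverted ordering\\
\hline
(A) Universal $M_i$ & $\ell$ & $[2.8\cdot10^{-8},\ 1.8\cdot10^{-3}]$ & $[6.6\cdot10^{-8},\ 3.3\cdot10^{-4}]$\\
 & $d$ & $[1.1\cdot10^{-6},\ 1.1\cdot10^{-2}]$ & $[2.6\cdot10^{-6},\ 2.3\cdot10^{-2}]$\\
 & $u$ & $[2.7\cdot10^{-10},\ 3.6\cdot10^{-2}]$ & $[6.5\cdot10^{-10},\ 1.9\cdot10^{-2}]$\\
\hline
(B) $M_i\propto D_i$ & $\ell$ & $\ge1.1\cdot10^{-10}$ & $\ge2.7\cdot10^{-10}$\\
 & $d$ & $\ge5.0\cdot10^{-9}$ & $\ge1.2\cdot10^{-8}$\\
 & $u$ & $\ge4.0\cdot10^{-14}$ & $\ge9.6\cdot10^{-14}$\\
\hline
(C) $M_i\propto D_i$, equal heavy parities & $\ell$ & $[1.1\cdot10^{-10},\ 4.8\cdot10^{-6}]$ & $[4.2\cdot10^{-10},\ 8.4\cdot10^{-7}]$\\
 & $d$ & $[4.5\cdot10^{-7},\ 6.3\cdot10^{-6}]$ & excluded\\
 & $u$ & $[6.9\cdot10^{-12},\ 6.4\cdot10^{-9}]$ & $[2.2\cdot10^{-10},\ 1.1\cdot10^{-9}]$\\
\end{tabular}
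\end{ruledtabular}
\end{table*}

\renewcommand{\labelenumi}{(\Alph{enumi})}
\begin{enumerate}
\item
The heavy masses are universal, $\hat M_k=1$, and the mixings and phases are arbitrary. This generalizes scheme (B-2b) of Ref.~\cite{LW}. Equation~(\ref{eight}) reduces to
\begin{equation}
\hat D_1^2\le\hat m_1\le\hat D_2^2\le\hat m_3\le\hat D_3^2 .
\label{A}
\end{equation}
An upper bound on $m_1$ exists precisely when $D_2^2\ne D_1D_3$, that is, when the logarithms of the Dirac masses are not equally spaced. For the charged lepton pattern, the window is
\[
\frac{m_e^2\sqrt{m_2m_3}}{m_\mu m_\tau}\le m_1\le\frac{m_3^2}{m_2}\left(\frac{m_em_\tau}{m_\mu^2}\right)^2 .
\]
For normal ordering, this confines the sum of the light masses to the range from $58.7$ to $60.8\,\mathrm{meV}$.
\item
The heavy masses follow the Dirac masses, $\hat M_k=\hat D_k$, again with arbitrary mixings and phases. This generalizes scheme (B-2a) of Ref.~\cite{LW}. For the patterns~(\ref{patterns}), five of the eight inequalities follow from $\hat m_1\le1\le\hat m_3$ and $\hat m_2>0.17$. The other three are
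\begin{equation}
\hat m_1\ge\frac{\hat D_1^2}{\hat D_3},\quad
\hat m_2\le\frac{\hat D_3^2}{\hat D_2},\quad
\hat m_3\le\frac{\hat D_3^2}{\hat D_1}.
\label{B}
\end{equation}
All three are lower bounds on $m_1$, and the first is the strongest in every case in the table.
\item
As in (B), but $\mathcal M$ is real and the three heavy states have equal CP parities. This corresponds to a positive $M_R$ and a real $V_R$ with arbitrary angles. Statement~(2), with $a=m$ and $b=M$, adds six inequalities to those of (B). Three of them are
\begin{equation}
\hat m_1\le\hat D_1,\qquad\hat m_2\le\frac{\hat D_2^2}{\hat D_1},\qquad\hat m_3\ge\hat D_3 .
\label{C}
\end{equation}
The others, $\hat m_1\le\hat D_2\le\hat m_3$ and $\hat m_2\ge\hat D_2^2/\hat D_3$, then hold automatically for our patterns. The upper end of each window is
\[
m_1=\frac{m_3^2}{m_2}\,\frac{D_1D_2}{D_3^2}.
\]
For the down-type pattern and normal ordering, $m_1$ is fixed to within a factor of $14$. For inverted ordering, this pattern would need $m_1\ge1.5\cdot10^{-5}\,\mathrm{eV}$ and $m_1\le1.1\cdot10^{-6}\,\mathrm{eV}$ at once, so it is excluded.
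\end{enumerate}

The fourth combination, universal heavy masses with equal parities, is ruled out. In that case Eq.~(\ref{horn}) forces $m_k\propto D_k^2$, and hence $m_2/m_3<0.004$.

The upper endpoint of scheme (A) for the charged lepton pattern provides a simple check. Take $m_D=\mathrm{diag}(D_1,D_3,D_2)$ and
\[
M_R=M\begin{pmatrix}\cos\theta&\sin\theta&0\\ \sin\theta&-\cos\theta&0\\0&0&1\end{pmatrix}.
\]
At leading order, $m_3=D_2^2/M$, $m_1m_2=D_1^2D_3^2/M^2$, and $m_2-m_1=|\cos\theta|\,(D_3^2-D_1^2)/M$. The first two relations saturate $\hat m_3\ge\hat D_2^2$. The third reproduces the normal ordering data for $|\cos\theta|\simeq4.8\cdot10^{-4}$.

This example also shows a limitation. The windows describe what is possible, and parts of them require special mixing angles; how natural these are is the subject of Ref.~\cite{CIJ}. In addition, the patterns themselves remain hypotheses, and we have worked at tree level. A flavor-independent renormalization of the light masses drops out of the hatted quantities, but flavor-dependent running and threshold corrections are not included.

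In summary, we found the necessary and sufficient relations between the Dirac masses and the physical masses of the type-I seesaw. They hold to all orders in the seesaw expansion, and for three generations they are Eqs.~(\ref{det})--(\ref{four}). With them, an assumed mass pattern yields a window for $m_1$ that cannot be narrowed without further input. Charged lepton Dirac masses with a universal heavy mass remain compatible with the measured splittings, and they give a window close to the estimate of Ref.~\cite{LW}. When the heavy masses follow the Dirac masses, the outcome depends on the heavy CP parities. Equal parities imply $m_1<10^{-5}\,\mathrm{eV}$ for all three charged fermion patterns, whereas unrestricted parities allow even a quasi-degenerate spectrum. Any measurement of $m_1$ at the meV level or above would therefore exclude scheme (C), and a value above $2\,\mathrm{meV}$ would also exclude scheme (A) with the charged lepton pattern.

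\end{document}
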